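# Record Statistics of a Noisy Continuous Time Random Walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of records is studied for a continuous time random walk with continuous and symmetric jumps, when every entry of the time series carries an independent error. The Mittag-Leffler law of index $\alpha/2$ known for error-free entries, where $\alpha$ is the waiting time exponent, is shown to hold if and only if the errors satisfy one explicit moment condition. The errors then only multiply the limit by a factor $A\le1$, which follows from an exact sum rule. When the tail of the errors competes with the jumps, the index becomes $\alpha\theta$, where $\theta$ varies continuously and is computed exactly. For jumps of finite variance, $\theta$ vanishes at a finite error amplitude. At that point the number of records is $(\ln t)^2$ times a Brownian exit time, and beyond it the number grows as $\ln t$.

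---

A reported record is the record of a measurement. Thermometer readings, river gauges and transaction prices all differ from the quantity they track, and one large error can set a mark that the true signal needs a long time to beat. It is therefore natural to ask which laws of record statistics survive when the data are noisy.

For $n$ independent and identically distributed (IID) continuous entries, the number of records grows as $\ln n$ [1]. For a random walk with continuous and symmetric jumps it grows as $\sqrt n$, with a distribution that does not depend on the jumps [2], owing to the Sparre Andersen theorem [3]. Sabhapandit [4] extended this to the continuous time random walk (CTRW). If the Laplace transform of the waiting times obeys $1-\widetilde\rho(s)\sim(\tau_0s)^\alpha$ as $s\to0$, with $0<\alpha\le1$, the number of records up to time $t$ satisfies

$$M(t)\,(t/\tau_0)^{-\alpha/2}\to Y_{\alpha/2}.\tag{1}$$

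Here $Y_\kappa$ is the Mittag-Leffler variable, with moments $k!/\Gamma(1+k\kappa)$ and density $\kappa^{-1}x^{-1-1/\kappa}L_\kappa(x^{-1/\kappa})$, where $L_\kappa$ is the one-sided Lévy stable density. IID entries arriving at the same times give only $\alpha\ln t$ records [4].

Later work has treated drift [5], lattice jumps [6], persistent steps [7], jumps coupled to waiting times [8] and general step distributions [9]; see [10] for a review. The closest study is that of Edery, Kostinski, Majumdar and Berkowitz [11]. They computed the mean number of records that exceed the previous maximum by a fixed margin. They also simulated a Gaussian error added to the current entry alone, with the past known exactly, and found $\sqrt n$ growth with an increased amplitude. When all entries are noisy, limit theorems are available for the maximum of the series [12], but we know of none for its number of records. In this Letter we find exactly when Eq. (1) holds for such a series, and the laws that replace it for power-law noise.

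Let the waiting times $\tau_i>0$ be as above, let the jumps $\xi_i$ be continuous and symmetric, and let the errors $\eta_i$ have an arbitrary distribution function $F=1-\bar F$. The three sequences are IID and mutually independent. At time $t_n=\tau_1+\dots+\tau_n$ one observes

$$X_n=S_n+\eta_n,\qquad S_n=\xi_1+\dots+\xi_n,\qquad n\ge0 .$$

Let $R_n$ be the number of records among $X_0,\dots,X_n$, counting $X_0$. Then $M(t)=R_{N(t)}$, where $N(t)$ is the number of jumps up to time $t$. The model of Ref. [4] is the case $\eta=0$.

We begin by stating the results.

**(I)** Let $w(y)=\langle\min(1,\xi^2/y^2)\rangle$. If

$$\bigl\langle 1/w(\max(\eta,1))\bigr\rangle<\infty,\tag{2}$$

then, in distribution and with all moments,

$$\frac{M(t)}{(t/\tau_0)^{\alpha/2}}\to A\,Y_{\alpha/2},\qquad A=\frac{\langle h(\eta)\rangle}{\langle h(\eta)^2\rangle^{1/2}}\in(0,1].\tag{3}$$

The nondecreasing function $h$, defined below Eq. (13), solves

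$$h(y)=\langle F(y-\xi)\,h(y-\xi)\rangle .\tag{4}$$

If Eq. (2) fails, then $\langle M(t)\rangle=o(t^{\alpha/2})$. All this remains true when each jump depends on its waiting time, provided the pairs $(\xi_i,\tau_i)$ are IID and $(\xi,\tau)$ has the same law as $(-\xi,\tau)$.

With $x_+=\max(x,0)$, Eq. (2) reads $\langle\eta_+^2\rangle<\infty$ for jumps of finite variance. It reads $\langle\eta_+^\mu\rangle<\infty$ for Lévy flights with $P(\xi>x)$ of order $x^{-\mu}$, $\mu<2$. The lower tail of the noise plays no role in the criterion.

**(II)** Suppose that, for some $0<\mu\le2$ and some sequence $b_n\uparrow\infty$,

$$\langle e^{ikS_n/b_n}\rangle\to e^{-|k|^\mu},\qquad n\bar F(b_n)\to c\in[0,\infty),\tag{5}$$

with $c<2$ if $\mu=2$. Let $\theta$ be the unique root in $(0,1/2]$ of

$$\Gamma(\mu\theta)\,\Gamma(1+\mu-\mu\theta)\,\sin\bigl[\pi\mu(\tfrac12-\theta)\bigr]=\pi c .\tag{6}$$

Then $\langle M(t)\rangle$ is regularly varying with index $\alpha\theta$ and, in distribution and with all moments,

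$$M(t)/\langle M(t)\rangle\to\Gamma(1+\alpha\theta)\,Y_{\alpha\theta}.\tag{7}$$

For Cauchy jumps, Eq. (6) becomes $(1-\theta)\cot\pi\theta=c$. For jumps of variance $\sigma^2$ one has $c=2\sigma^{-2}\lim x^2\bar F(x)$ and

$$\theta=\tfrac14\bigl(3-\sqrt{1+4c}\,\bigr),\tag{8}$$

which falls from $1/2$ at $c=0$ to zero at $c=2$.

**(III)** Suppose that $\langle\xi^2\rangle=\sigma^2$, $\langle|\xi|^{2+\delta}\rangle<\infty$ and $\bar F(x)=\frac12c\sigma^2x^{-2}[1+O(x^{-\delta})]$ for some $0<\delta\le1$. Then, in distribution,

$$\frac{M(t)}{(\alpha\ln t)^2}\to\frac{\mathcal T}{6}\quad(c=2),\qquad\frac{M(t)}{\alpha\ln t}\to\frac{c}{c-2}\quad(c>2).\tag{9}$$

Here $\mathcal T$ is the exit time of standard Brownian motion from $[-1,1]$, with $\langle e^{-\omega\mathcal T}\rangle=1/\cosh\sqrt{2\omega}$. Finally, let the jumps satisfy the first condition in Eq. (5), and let $\bar F$ be continuous and regularly varying with index in $(-\mu,0)$. Then $M(t)/(\alpha\ln t)\to1$ in probability, as for IID entries.

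We now derive these results. Below, $C$ denotes positive constants that may change from line to line. Shifting $\eta$ changes neither the records nor the hypotheses, so we take $0$ to be a median of $\eta$. In particular, $p=P(\eta\ge0)\ge1/2$.

The basic object is the gap $Z_n=\max_{k<n}X_k-S_n$ between the standing record and the true position. It is a Markov chain,

$$Z_{n+1}=\max(Z_n,\eta_n)-\xi_{n+1},\qquad Z_0=-\infty,\tag{10}$$

and step $n$ is a record exactly when $\eta_n>Z_n$. Reversing time and using the symmetry of the jumps gives

$$q_n(y):=P(Z_n<y)=P(X_1<y,\dots,X_n<y).$$

Write $\varepsilon=1-z$, and let $\mathcal N$ be an independent geometric variable with $P(\mathcal N\ge n)=z^n$. Define

$$Q(z,y)=\sum_{n\ge0}z^nq_n(y)=\varepsilon^{-1}P(Z_{\mathcal N}<y).\tag{11}$$

The mean number of records up to step $\mathcal N$ is then $\langle Q(z,\eta)\rangle$.

The maximum of $X_0,\dots,X_n$ is attained at a single step $k$, almost surely. Given $\eta_k=y$, the parts of the series before and after $k$ are independent, and they stay below $X_k$ with probabilities $q_k(y)$ and $q_{n-k}(y)$. Hence $\sum_k\langle q_k(\eta)q_{n-k}(\eta)\rangle=1$, which is the sum rule

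$$\langle Q(z,\eta)^2\rangle=\frac1{1-z}.\tag{12}$$

Splitting a path at its maximum is a classical device [13,14], and for $\eta=0$ Eq. (12) is the Sparre Andersen theorem. With noise, the universal quantity is the mean square of $Q$ and not its mean. In particular, noise can never increase the mean number of records up to step $\mathcal N$.

The records no longer form a renewal process, but some of them do. Call $n$ a *renewal* if $Z_n<0\le\eta_n$. Such a step is a record, and $Z_{n+1}=\eta_n-\xi_{n+1}$ with $\eta_n$ conditioned only to be nonnegative. The cycles between renewals are therefore IID. Let $P^+$ and $\langle\cdot\rangle^+$ refer to the condition $\eta_0\ge0$, let $\zeta\le\infty$ be the first renewal after step $0$, and set

$$u(z)=\frac1{1-\langle z^\zeta\rangle^+},\qquad h_z(y)=\Bigl\langle\sum_{n=1}^{\zeta}z^n\,\mathbf 1\{Z_n<y\}\Bigr\rangle^{+}.\tag{13}$$

As $z\uparrow1$, $h_z$ increases to $h:=h_1$, the mean number of visits below $y$ in a cycle. The mean number of records in a cycle is $\langle h(\eta)\rangle$. It is positive, since $h_z(y)\ge zP^+(Z_1<y)$.

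Let $B(y)$ be the supremum, over all starting points, of the mean number of visits below $y$ up to the first renewal. From any point below $y$, a fixed finite run of errors $\le0$ and jumps larger than a small constant, followed by an error $\ge0$, forces a renewal. This has a fixed positive probability, so $h(y)\le B(y)<\infty$.

Summing over cycles gives $\sum_{n\ge1}z^nP^+(Z_n<y)=u(z)h_z(y)$. To compare this with $Q$, note that $\sum_{n\ge1}z^nP(Z_n<y\mid\eta_0)$ is nonincreasing in $\eta_0$ and equals $zQ$ at $\eta_0=-\infty$. Thus $uh_z\le Q$, and $Q\le1+p\,uh_z+(1-p)Q$. For all $y$ and $z$, therefore,

$$0\le Q(z,y)-u(z)h_z(y)\le2 .\tag{14}$$

Write $\|f\|=\langle f(\eta)^2\rangle^{1/2}$. Equations (12) and (14) give $0\le\varepsilon^{-1/2}-u(z)\|h_z\|\le2$. By monotone convergence,

$$\lim_{z\uparrow1}\sqrt\varepsilon\;u(z)=1/\|h\|\in[0,\infty).\tag{15}$$

Next we pass from $u$ to the distribution of $M(t)$. If $n_1<\dots<n_k$ are records, each $n_{j+1}$ is also a record of the series restarted at step $n_j+1$, and these events are independent. Hence $\langle\binom{R_{\mathcal N}}{k}\rangle\le\langle Q(z,\eta)\rangle^k$. The number of jumps up to an independent exponential time of mean $t$ is distributed as $\mathcal N$, with $z=\widetilde\rho(1/t)$. Since $M$ is nondecreasing,

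$$\Bigl\langle\binom{M(t)}{k}\Bigr\rangle\le e\,\bigl\langle Q(\widetilde\rho(1/t),\eta)\bigr\rangle^k .\tag{16}$$

Suppose now that $\langle h(\eta)\rangle<\infty$, and that $u(1-\varepsilon)$ is regularly varying as $\varepsilon\to0$ with index $-\theta$, $0<\theta<1$. Then $u\to\infty$, so $\zeta$ is finite almost surely under $P^+$. Lowering $\eta_0$ cannot raise the chain, so renewals also recur when $\eta_0<0$.

In real time a cycle has a duration with Laplace transform $1-1/u(\widetilde\rho(s))$. We use the classical renewal limit theorem [13,15]: if IID durations have Laplace transform $1-1/a(1/s)$, with $a$ regularly varying of index $\kappa\in(0,1)$, then the number of renewals up to $t$, divided by $a(t)$, converges in distribution to $Y_\kappa$. Combined with the law of large numbers for the records per cycle, it yields

$$\frac{M(t)}{\langle h(\eta)\rangle\,u(\widetilde\rho(1/t))}\to Y_{\alpha\theta}.\tag{17}$$

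By Eqs. (14) and (16), all moments of the left side are bounded in $t$, so they converge too.

We can now prove (I). If $\|h\|<\infty$, Eqs. (15) and (17) give Eq. (3), and $A\le1$ is the Cauchy–Schwarz inequality. The first step of the walk gives $Q(z,y)=1+z\langle F(y-\xi)Q(z,y-\xi)\rangle$. Dividing by $u(z)\to\infty$ and using Eq. (14) gives Eq. (4).

If $\|h\|=\infty$, Eqs. (14) and (15) show that $\sqrt\varepsilon\,Q(z,y)\to0$ for each $y$. The variables $\sqrt\varepsilon\,Q(z,\eta)$ have unit mean square, so they are uniformly integrable and their means tend to zero. Equation (16) then gives $\langle M(t)\rangle=o(t^{\alpha/2})$.

It remains to show that $\|h\|<\infty$ is equivalent to Eq. (2). We use Pruitt's inequalities [16], which for symmetric jumps state that

$$P\bigl(\max_{k\le n}|S_k|>y\bigr)\le Cn\,w(y),\qquad P\bigl(\max_{k\le n}|S_k|\le y\bigr)\le\frac{C}{n\,w(y)} .\tag{18}$$

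Assume first that Eq. (2) holds. Let $T_1<T_2<\dots$ be the record times of the noiseless walk after step $0$. Let $V(y)$ be the mean number of its records with values in $[0,y]$, including $S_0$. The Sparre Andersen theorem gives $P(T_1>\mathcal N)=\sqrt\varepsilon$, and at most $3\sqrt n$ records on average up to step $n\ge1$.

For $n$ of order $1/w(y)$, Eq. (18) and symmetry show that the walk exceeds $y$ within $n$ steps with probability at least $1/4$. Restarting at the first record after step $n$ gives $V(y)\le3\sqrt n+\frac34V(y)$. Hence $V(y)\le Cw(y)^{-1/2}$.

Now let $J$ be the first $j$ with $S_{T_j}>y$ and $\eta_{T_j}\ge0$, so that $\langle J\rangle\le V(y)+1$. Since $\mathcal N$ has no memory,

$$\varepsilon Q(z,y)\le P(T_J>\mathcal N)\le\sum_jP(J\ge j)\,P(T_1>\mathcal N)=\langle J\rangle\sqrt\varepsilon .$$

As $Q$ is nondecreasing in $y$, we obtain

$$\varepsilon\,Q(z,y)^2\le C/w(\max(y,1)).\tag{19}$$

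If $\|h\|$ were infinite, the left side would tend to zero for each $y$. By Eq. (2) and dominated convergence, this would contradict the sum rule.

Conversely, assume $\|h\|<\infty$. Since $w(y/2)\le4w(y)$, Eq. (18) gives

$$P(Z_{\mathcal N}\ge y)\le C\,[w(y)+\bar F(y/2)]/\varepsilon .$$

For large $y$, choose $\varepsilon$ so that the right side equals $1/2$. Then $Q\ge1/(2\varepsilon)$, while $u\le C\varepsilon^{-1/2}$ by Eq. (15). Equation (14) now gives

$$h(y)^2\ge\frac{C^{-1}}{w(y)+\bar F(y/2)} .$$

Finiteness of $\|h\|$ implies $\bar F(y)h(y)^2\to0$. The ratio $v=\bar F/w$ therefore obeys $v(y)\le\frac18[1+4v(y/2)]$ for large $y$, and so is bounded. Thus $h(y)^2\ge C^{-1}/w(y)$ for large $y$, and Eq. (2) follows.

When jumps and waiting times are coupled, replace $z^n$ by $e^{-st_n}$ inside the averages in Eqs. (11) and (13), and $z$ by $\widetilde\rho(s)$ elsewhere. Time reversal preserves $t_n$, and the weight factorises at every splitting used above. Equations (12) and (14)–(17) therefore hold as before. The limit $h$ does not involve the waiting times, so the criterion and the amplitude are unchanged. This completes the proof of (I).

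If the jump distribution charges every interval, $h$ is strictly increasing, so $A<1$ for every nonconstant noise. The effect thus has the opposite sign to that in Ref. [11], where past errors are forgotten.

As an example, for the jump density $e^{-|\xi|}/2$, Eq. (4) becomes $h''=\bar Fh$, with $h$ bounded at $-\infty$. Let $\eta$ equal $a>0$ with probability $r$, and zero otherwise. Normalising $h(y)=e^y$ for $y\le0$, one finds

$$A=\frac{1-r+r\,h(a)}{\sqrt{1-r+r\,h(a)^2}},\qquad h(a)=\cosh(a\sqrt r)+\frac{\sinh(a\sqrt r)}{\sqrt r}.\tag{20}$$

We turn to (II). By Eq. (17), it suffices to show that $\langle h(\eta)\rangle<\infty$ and that $u$ is regularly varying with the stated index. We use Lyapunov functions [17], and standard properties of regular variation [18]. Let $\nu(x)$ be an asymptotic inverse of $b_n$. It is regularly varying with index $\mu$, and $\nu(x)\bar F(x)\to c$. Denote the mean increment of a function along the chain by

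$$\Delta f(x)=\langle f(\max(x,\eta)-\xi)\rangle-f(x).$$

For $f_\gamma(x)=x_+^\gamma$ with $0<\gamma<\mu$, we claim that as $x\to\infty$,

$$\frac{\nu(x)}{x^\gamma}\,\Delta f_\gamma(x)\to\psi(\gamma)=-\frac{\Gamma(1+\gamma)\Gamma(\mu-\gamma)}{\pi}\sin\bigl[\pi(\tfrac\mu2-\gamma)\bigr]+\frac{c\gamma}{\mu-\gamma}.\tag{21}$$

Indeed, put $d(x)=\langle f_\gamma(x-\xi)\rangle-f_\gamma(x)$. Then, for $x>0$,

$$\Delta f_\gamma(x)=\langle d(\max(x,\eta))\rangle+\int_x^\infty\gamma y^{\gamma-1}\bar F(y)\,dy .$$

By the conditions for attraction to a stable law [13], $\nu(x)x^{-\gamma}d(x)$ tends to the stable generator applied to $f_\gamma$ at the point $1$. Its well-known value is the first term of $\psi$, which reduces to $\gamma(\gamma-1)$ for $\mu=2$. Replacing $d(x)$ by $\langle d(\max(x,\eta))\rangle$ costs $O(\bar F(x)x^\gamma/\nu(x))$, which is negligible. Karamata's theorem applied to the integral gives the second term of $\psi$.

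The function $\psi$ is convex, because its first term for $\mu<2$ is a positive multiple of the principal value of $\int[(1+y)_+^\gamma-1]\,|y|^{-1-\mu}dy$. It is negative near $\gamma=0$; for $\mu=2$ this is the condition $c<2$. It equals $c$ at $\mu/2$ and is positive on $(\mu/2,\mu)$. So it changes sign at a unique point $\lambda\in(0,\mu/2]$, and $\psi(\lambda)=0$ is Eq. (6) with $\theta=\lambda/\mu$. The number $\mu-\lambda$ is the known boundary exponent of the stable process killed at rate $cx^{-\mu}$ [19], but we shall not need that fact.

Fix $\gamma<\lambda$. For $x$ above some large $x_0$ we have $\Delta f_\gamma(x)\le-C^{-1}x^\gamma/\nu(x)$, and below $x_0$ the increment is bounded. Start the chain at $x$ and stop it one step after the first renewal. Since $f_\gamma\ge0$ and $B(x_0)<\infty$, optional stopping bounds the mean of $\sum_nZ_n^\gamma\,\nu(Z_n)^{-1}\mathbf 1\{Z_n>x_0\}$ by $C(1+x_+^\gamma)$.

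The function $x^\gamma/\nu(x)$ has negative index. For large $y$, the mean number of visits below $y$ is therefore at most $C(1+x_+^\gamma)\nu(y)y^{-\gamma}$. Apply this at the first entrance below $y$, and also at $x=Z_1$ under $P^+$. The result is

$$B(y)\le C\nu(y),\qquad h(y)\le C\nu(y)\,y^{-\gamma}.\tag{22}$$

All moments of $\eta_+$ of order less than $\mu$ are finite, so $\langle h(\eta)\rangle<\infty$.

The difference $h-h_z$ counts the visits made after step $\mathcal N$. By the Markov property it is at most $P^+(\mathcal N<\zeta)B(y)=B(y)/u(z)$. With Eqs. (14) and (22), this gives, for large $y$ and all $z$,

$$|Q(z,y)-u(z)h(y)|\le C\nu(y).\tag{23}$$

We match this estimate to the continuum limit. Let $r_\varepsilon=b_{\lfloor1/\varepsilon\rfloor}$, and let $W$ be the stable process that is the functional limit of $S_{\lfloor\cdot/\varepsilon\rfloor}/r_\varepsilon$. If $y/r_\varepsilon\to x>0$, then

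$$\varepsilon Q(1-\varepsilon,y)\to G(x)=\int_0^\infty dv\,e^{-v}\Bigl\langle e^{-c\int_0^v(x-W_{v'})^{-\mu}dv'}\,\mathbf 1\{\sup_{[0,v]}W<x\}\Bigr\rangle .\tag{24}$$

To see this, write $q_n(y)$ as the average over the walk of $\prod_{k\le n}P(\eta<y-S_k\mid S_k)$, and realise the functional limit almost surely. If the supremum is below $x$, the product converges to the exponential by Eq. (5). If it is above $x$, a diverging number of factors are at most $1/2$. By scaling, equality has probability zero for almost every $v$. The function $G$ is nondecreasing, and $0<G<1$. Equations (23) and (24) give

$$\limsup_{\varepsilon\to0}\bigl|\varepsilon\,u(1-\varepsilon)\,h(y)-G(x)\bigr|\le Cx^\mu .\tag{25}$$

The error term is useful because $G(x)/x^\mu$ is unbounded as $x\to0$. Suppose it were bounded. Equation (25) would then give $\limsup\varepsilon u\,h(2xr_\varepsilon)\le Cx^\mu$, whereas Eqs. (14) and (24) give $\liminf\varepsilon u\,h(r_\varepsilon)\ge G(1)>0$. For a fixed small $x$, monotonicity of $h$ would imply $h(xy)\le x^{\mu-\gamma/2}h(y)$ for all large $y$. Iteration would give $h(y)\ge C^{-1}y^{\mu-\gamma/2}$, contradicting Eq. (22).

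Now fix $\beta>1$, and apply Eq. (25) at $\varepsilon$ and at $\beta\varepsilon$ with the same $y=xr_\varepsilon$. The factor $h(y)$ cancels in the ratio. So whenever $G(x)>Cx^\mu$, all limit points of $\beta u(1-\beta\varepsilon)/u(1-\varepsilon)$ lie between

$$\frac{G(\beta^{1/\mu}x)-C\beta x^\mu}{G(x)+Cx^\mu}\quad\text{and}\quad\frac{G(\beta^{1/\mu}x)+C\beta x^\mu}{G(x)-Cx^\mu}.$$

Along a sequence on which $G(x)/x^\mu\to\infty$, these bounds are positive and their ratio tends to one. Hence $u(1-\beta\varepsilon)/u(1-\varepsilon)$ has a finite positive limit for every $\beta>1$, and $u$ is regularly varying.

To identify the index we use

$$\langle f(Z_{\mathcal N})\rangle=f(-\infty)+\sum_{n\ge0}z^{n+1}\langle\Delta f(Z_n)\rangle .\tag{26}$$

For $f=f_\gamma$ with $\gamma<\lambda$, the right side is at most $CQ(z,x_0)\le Cu(z)$. The left side is at least $C^{-1}r_\varepsilon^\gamma$, because $G(1)<1$. Thus $u\ge\varepsilon^{-\lambda/\mu+o(1)}$. For $c=0$ we have $\lambda/\mu=1/2$, and Eq. (15) supplies the matching upper bound.

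For $c>0$, take $\lambda<\gamma<\gamma'<\mu$. Since $\Delta f_{\gamma'}$ is bounded, Eq. (26) gives $\langle f_{\gamma'}(Z_{\mathcal N})\rangle\le C/\varepsilon$. Next take $f(x)=\max(x,x_0)^\gamma$ with $x_0$ large. Above $x_0$, $\Delta f\ge\Delta f_\gamma>0$. Below $x_0$, $\Delta f\ge C^{-1}$, because the noise is unbounded. Equations (14) and (26) and Jensen's inequality give

$$u(z)\le CQ(z,x_0)\le C\langle f(Z_{\mathcal N})\rangle\le C\varepsilon^{-\gamma/\gamma'} .$$

Letting $\gamma\downarrow\lambda$ and $\gamma'\uparrow\mu$ shows that the index is $-\lambda/\mu$. This proves (II).

For (III) it is enough to work in discrete time, since $N(t)$ is independent of the entries and $\ln N(t)/\ln t\to\alpha$ in probability. The compensator of $R_{n-1}$ is $\Lambda_n=\sum_{k<n}\bar F(Z_k)$. There are infinitely many records, so Lévy's conditional Borel–Cantelli lemma gives $\Lambda_n\to\infty$ and $R_n/\Lambda_n\to1$ almost surely.

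Let $g(x)=\ln\max(x,1)$, and let $D$ be the increment of $g$ in one step from $x$. With $\kappa=\delta/4$, we have, uniformly in $x$,

$$\begin{aligned}\langle D\rangle&=\bar F(x)\bigl[\tfrac12-\tfrac1c+O(e^{-2\kappa g(x)})\bigr],\\ \langle D^2\rangle&=\bar F(x)\bigl[\tfrac12+\tfrac2c+O(e^{-2\kappa g(x)})\bigr],\\ \langle|D|^3e^{\kappa|D|}\rangle&=O(\bar F(x)).\end{aligned}\tag{27}$$

For $x$ bounded above this is immediate. For large $x$ there are three cases.

- If $|\xi|\le x/2$ and $\eta\le x$, then $D=\ln(1-\xi/x)$. This contributes $-\sigma^2/(2x^2)$ and $\sigma^2/x^2$ to the first two moments, with errors $O(x^{-2-\delta})$.
- If $|\xi|\le x/2$ and $\eta>x$, then $D=\ln(\eta/x)+O(|\xi|/x)$. This contributes $\bar F(x)/2$ to each, with errors of the same order.
- If $|\xi|>x/2$, then $|D|\le\ln x+g(\eta/x)+\ln(1+|\xi|/x)$. This contributes $O(x^{-2-\delta+\kappa}\ln^3x)$ to all three averages.

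The first two cases contribute $O(x^{-2})$ to the third average. We also note that $Z_k\le2\max_{j\le n}|S_j|+\max_{j\le n}\eta_j$ for $k\le n$. Kolmogorov's inequality then gives

$$P\bigl(\max_{k\le n}Z_k>y\bigr)\le Cn/y^2 .\tag{28}$$

Let $c>2$. For small $\gamma>0$, Eq. (27) gives $\Delta e^{-\gamma g}(x)\le0$ at large $x$. From $x$, the chain thus returns below a large level $y$ with probability at most $(y/x)^\gamma$. The chain is unbounded, because $Z_{n+1}\ge\eta_n-\xi_{n+1}$, so $Z_n\to\infty$ almost surely. Equation (27) and the strong law for martingales then give $\ln Z_n\sim(\frac12-\frac1c)\Lambda_n$.

Equation (19) with $\varepsilon=1/n$, together with the monotonicity of $q_n$ in $n$, gives $P(Z_n<y)\le Cy/\sqrt n$ for $y\ge1$. With Eq. (28), this shows that $\ln Z_n/\ln n\to1/2$ in probability. Hence $R_n/\ln n\to c/(c-2)$.

The borderline role of inverse-square tails was identified by Alsmeyer and Iksanov [20], for an affine recursion whose logarithm resembles Eq. (10). The threshold stated in the arXiv version of their work would read $c=1$ in our notation. For our chain, the first line of Eq. (27) places it at $c=2$. We use none of their results.

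Let $c=2$, and let $n_\ell$ be the first step at which $g(Z_n)>\ell$. Every step has probability at least $\bar F(e^\ell)/2$ of achieving this, so $\langle n_\ell\rangle\le Ce^{2\ell}$. With Eq. (28), it follows that $\ln n_\ell/\ell\to2$ in probability. A step from below $e^\ell$ lands above $e^{\ell+a}$, $a\ge1$, with probability at most $Ce^{-2(\ell+a)}$. Therefore

$$P\bigl(g(Z_{n_\ell})>\ell+a\bigr)\le Ce^{-2a}.\tag{29}$$

Fix a small $\gamma\le\kappa$. At large $x$, Eq. (27) gives $\Delta e^{-\gamma g}\ge\frac12\gamma^2\bar Fe^{-\gamma g}$, which dominates $|\Delta g|$. Let $f$ be the increasing function $g+e^{-\gamma g}$ evaluated at $\max(x,x_0)$, with $x_0$ large. Then $\Delta f\ge C^{-1}\bar Fe^{-\gamma g}$ for all $x$; below $x_0$ this holds because the noise is unbounded. Optional stopping and Eq. (29) yield

$$\Bigl\langle\sum_{n<n_\ell}\bar F(Z_n)\,e^{-\gamma g(Z_n)}\Bigr\rangle=O(\ell).\tag{30}$$

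Now take $f=\cosh(\beta g/\ell)$ with $\beta>0$, and put $\omega=3\beta^2/4$. For $g(x)\le\ell$, a Taylor expansion with Eq. (27) and $\sinh(\beta g/\ell)=O(g/\ell)$ gives

$$\Delta f=\frac{\omega}{\ell^2}\,\bar Ff+O\bigl(\ell^{-2}\bar F\,[e^{-\gamma g}+\ell^{-1}]\bigr).$$

For $n<n_\ell$, the conditional mean increment of $U_n=f(Z_n)e^{-\omega\Lambda_n/\ell^2}$ is thus at most

$$C\ell^{-2}\,\bar F(Z_n)\bigl[e^{-\gamma g(Z_n)}+\ell^{-1}\bigr]e^{-\omega\Lambda_{n+1}/\ell^2}$$

in absolute value. The first terms sum to $O(1/\ell)$ in mean, by Eq. (30). So do the second, because $\sum_n\bar F(Z_n)e^{-\omega\Lambda_{n+1}/\ell^2}\le\ell^2/\omega$. Hence $\langle U_{n_\ell}\rangle\to U_0=1$.

By Eq. (29), $f(Z_{n_\ell})\to\cosh\beta$ in mean. Consequently

$$\bigl\langle e^{-\omega\Lambda_{n_\ell}/\ell^2}\bigr\rangle\to1/\cosh\sqrt{4\omega/3}.$$

This says that $\Lambda_{n_\ell}/\ell^2$, and with it $R_{n_\ell}/\ell^2$, converges in distribution to $2\mathcal T/3$. For any small $a>0$, with probability tending to one, $n$ lies between the values of $n_\ell$ at $\ell=(\frac12\pm a)\ln n$. Since $R_n$ is nondecreasing, $R_n/(\ln n)^2\to\mathcal T/6$, which completes Eq. (9).

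For the last claim of (III), let $\bar F$ have index $-\beta$ with $0<\beta<\mu$, and put $m_n=\max_{k<n}\eta_k$. Almost surely, $\max_{k\le n}|S_k|\le n^{1/\mu+o(1)}$ by the Marcinkiewicz–Zygmund law, and $m_n\ge n^{1/\beta-o(1)}$ by the Borel–Cantelli lemma. Hence $Z_n/m_n\to1$ and $\Lambda_n\sim\sum_{k<n}\bar F(m_k)$. This sum is the compensator of the number of records of the IID errors alone, which is asymptotic to $\ln n$ [1]. Thus $R_n\sim\ln n$.

In conclusion, the record law of the CTRW holds for noisy data exactly under Eq. (2), with an amplitude fixed by the sum rule. Heavier noise carries the series from the $t^{\alpha/2}$ law to the $\alpha\ln t$ law of independent entries, through a continuous family of Mittag-Leffler laws. Throughout (II) the maximum still grows on the scale $b_n$, so the change of exponent cannot be read from its growth. We have not found the limit laws for $c=\infty$ with tail index exactly $-\mu$, nor for $c\ge2$ and $\mu=2$ without the extra assumptions of (III). The ages of noisy records, and errors that are correlated in time, also remain to be studied.
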